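\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Generic Flows Are Synchronizable in Dimension at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flow on $\R^d$ is synchronizable, in the sense of Pecora and Carroll, if in
suitable coordinates one coordinate of any solution, imposed on a copy of the
remaining equations, makes every solution of the copy converge to the given
one. Generic linear flows have this property. Le~Calvez, Martens, Tresser and
Worfolk asked whether it can fail robustly for nonlinear systems, and showed
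that it can for maps of the plane. We settle the question for flows in every
dimension. For $d\geq3$, a forward complete flow with hyperbolic equilibria is
synchronizable if and only if its linearization at each equilibrium is. No
dissipativity is assumed, and the coordinates can be taken real analytic.
Consequently an open and dense set of forward complete flows is synchronizable.
In the plane there are stably non-synchronizable flows.
\end{abstract}

\maketitle

\section{Introduction}

Pecora and Carroll \cite{PC} discovered that a chaotic flow can be tracked by a
partial copy of itself which receives a single coordinate. In the Lorenz
equations, for instance, substitute the first coordinate of a solution into the
last two equations. Every solution of the resulting nonautonomous system then
converges to the other two coordinates of that solution (see \cite{HV}). This
property depends on the coordinates as well as on the flow, and Tresser, Worfolk
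and Bass \cite{TWB} made the choice of coordinates part of the problem. We
follow their point of view.

Let $X$ be a vector field on $\R^d$ which is {\it forward complete}, meaning
that its solutions exist for all $t\geq0$. Put $n=d-1$. By {\it coordinates} we
mean a smooth diffeomorphism $(x,y):\R^d\to\R\times\R^n$. In coordinates, $X$
becomes a system
$$
\dot x=a(x,y)\,,\qquad \dot y=b(x,y)\,.
$$
A solution $(x(t),y(t))$, the {\it master}, determines the {\it slave} equation
$$
\dot Y=b(x(t),Y)\,.
$$

\begin{definition}
The coordinates are {\it synchronizing} for $X$ if, for every master and every
$Y(0)\in\R^n$, the solution $Y(t)$ exists for all $t\geq0$ and
$|Y(t)-y(t)|\to0$ as $t\to+\infty$. The field $X$ is {\it synchronizable} if it
has synchronizing coordinates. It is {\it stably non-synchronizable}, for a
given topology, if no field in some neighborhood of $X$ is synchronizable.
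\end{definition}

The linear case is understood.

\begin{theorem}[\cite{TWB}] \label{thm:linear}
For $d\geq2$, an open and dense set of linear flows of $\R^d$ is synchronizable
by linear coordinates. The same is true of linear maps.
\end{theorem}

Le~Calvez, Martens, Tresser and Worfolk \cite{LMTW} asked whether
non-synchronizability can become robust once linearity is dropped. They
constructed stably non-synchronizable homeomorphisms of $\R^2$, and had no
example in $\R^d$ for $d\geq3$. Our main result shows that for flows in these
dimensions the nonlinear dynamics creates no obstruction at all.

\begin{theorem} \label{thm:main}
Let $d\geq3$, and let $X$ be a smooth forward complete vector field on $\R^d$
whose zeros are hyperbolic. Then $X$ is synchronizable if and only if
\begin{itemize}
\item[(L)] at each zero $z$, every eigenvalue of $DX(z)$ with positive real part
has a one-dimensional complex eigenspace.
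\end{itemize}
When {\rm (L)} holds, the coordinates can be chosen real analytic, with
exponential convergence along every bounded master, and so that they remain
synchronizing for all fields in a Whitney $C^1$ neighborhood of $X$.
\end{theorem}

Condition (L) says exactly that the linearization at each zero is
synchronizable. In particular every smooth forward complete field without zeros
is synchronizable when $d\geq3$, whatever its entropy or its number of positive
Lyapunov exponents. We also obtain the nonlinear version of Theorem
\ref{thm:linear} for flows.

\begin{corollary} \label{cor:generic}
Let $d\geq3$ and $1\leq k\leq\infty$. Among the forward complete $C^k$ vector
fields on $\R^d$, with the Whitney $C^k$ topology, the synchronizable ones
contain an open and dense set. Hence there is no stably non-synchronizable field
for this topology or for any coarser one.
\end{corollary}

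The restriction on the dimension is necessary.

\begin{theorem} \label{thm:plane}
The real analytic field $X(\zeta)=-\zeta\exp(i|\zeta|^2)$ on $\C=\R^2$ is stably
non-synchronizable for the compact-open $C^0$ topology, although its only zero
is a hyperbolic sink.
\end{theorem}

Further results in the geometric framework of \cite{TWB} are in \cite{MPTW}.
Synchronization of particular hyperchaotic systems by a scalar signal was
achieved in \cite{PDDY,GM}. In control theory the slave is called a reduced
order observer \cite{Lu,NM}. A generic scalar output determines the state
\cite{Ae,Ta}, and it can be fed to observers of larger dimension \cite{AP}.
Observers of dimension $d-1$ are known under contraction or metric hypotheses on
the system and its output \cite{SP2,YWM}. Theorem \ref{thm:main} needs no such
hypothesis because we are free to choose the transmitted variable. The
coordinates we construct oscillate rapidly and are not offered as a practical
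design. We make no claim about maps, or about driving signals $x(t)$ which do
not come from solutions.

The proof has two main parts. First we find coordinates in which the slave is
pushed rapidly toward the $x$-axis whenever $x(t)$ lies in certain intervals.
This is a first order differential inequality on the coordinates. We solve it by
Gromov's convex integration \cite{Gr}, using only shears so that the result is
still a diffeomorphism. The dimension enters here, chiefly because the
complement of a point in $\R^n$ is connected for $n\geq2$. Then we modify the
coordinates in a family of flow boxes, so that the error is contracted as
strongly as we wish, with no expansion elsewhere that depends on this strength.
This second part adapts the gradient corrections of \cite{SP1} and the classical
idea of persistent excitation \cite{MN}. The proof of Theorem \ref{thm:plane} is
an infinitesimal version of the twist argument in \cite{LMTW}.

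\section{Proof of Theorem \ref{thm:main}}

Throughout this section $n\geq2$. We write $vf$ for the derivative of a function
$f$ along a vector or vector field $v$, and $D$ for the closed unit ball of
$\R^n$. Let $p(t)$ be a master. We also call the point $q(t)$ with coordinates
$(x(t),Y(t))$ the slave. If $w=\partial/\partial x$, the slave equation is
equivalent to
\begin{equation} \label{eq:slave}
\dot q=X(q)+\big(Xx(p)-Xx(q)\big)\,w(q)\,,\qquad x(q)=x(p)\,.
\end{equation}

We begin with the linear construction of Luenberger \cite{Lu}.

\begin{lemma} \label{lemma:linear}
Let $z$ be a hyperbolic zero satisfying {\rm (L)}. There are linear coordinates
centered at $z$ in which $\partial_yb(z)$ has negative definite symmetric part.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:linear}]
Choose a real linear form $x$ which vanishes on none of the finitely many
eigenlines of $DX(z)$ whose eigenvalues have positive real part. Complete it to
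linear coordinates, and put $A=\partial_yb(z)$ and $\ell=\partial_ya(z)$. An
eigenvector of $A$ annihilated by $\ell$ is an eigenvector of $DX(z)$ in
$\ker x$, so its eigenvalue has negative real part. By the criterion of Hautus
\cite{Ha}, there is then a column vector $k$ such that all eigenvalues of
$A+k\ell$ have negative real part. Replacing $y$ by $y+kx$ replaces $A$ by
$A+k\ell$. Finally, a linear change of $y$ turns a quadratic Lyapunov function
of this matrix into $|y|^2$.
\end{proof}

We use polar coordinates $r=|y|$ and $\theta=y/|y|$. Fix a smooth function
$\lambda\geq0$ equal to $6$ on $[-1,1]$ and to $0$ on $[2,3]$. A {\it station}
is a smoothly embedded copy of $[-1,3]\times D$ on which $X$ has one of the
following two forms.
\begin{itemize}
\item A {\it box}: $X=\nu\,(\partial_x-\lambda(x)\,r\,\partial_r)$ for a
constant $\nu\geq4$. Its {\it gate} is the open disk $\{0\}\times\Int D$.
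\item A {\it trap}: $X$ vanishes only at $(\frac14,0)$, we have $Xr<0$ on
$\{r=1\}$, and for some $\kappa>0$
\begin{equation} \label{eq:trap}
\langle b(x,Y)-b(x,y),\,Y-y\rangle\leq-\kappa\,|Y-y|^2\,.
\end{equation}
\end{itemize}
For each station we fix $\Lambda>0$ such that $Xr<-\Lambda$ on
$[-1,1]\times\partial D$. For a box we take $\Lambda=5\nu$.

\begin{lemma} \label{lemma:stations}
Assume that the zeros of $X$ are hyperbolic and satisfy {\rm (L)}. There are
coordinates in which the cylinders $C_i=[5i-1,5i+3]\times D$, $i\geq1$, are
stations (after translation), a locally finite family of disjoint closed balls
$U_z$, and a locally finite family of compact sets $B_k$, such that:

i) each zero $z$ lies in one of the traps $C_i$, this trap is contained in
$U_z$, and $z$ is the only complete orbit in $U_z$;

ii) every point outside the interiors of the $U_z$ reaches a gate at a time in
$(0,1)$, while staying in the interior of one of the $B_k$.
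\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:stations}]
By hyperbolicity the zeros form a closed discrete set, and we can choose small
balls $U_z$ containing no complete orbit but $z$. Take a locally finite family
of flow charts $B_k\cong D\times[0,3\tau_k]$, with $3\tau_k<1$ and the last
coordinate equal to time, such that the sets $\frac12D\times(0,\tau_k)$ cover
the complement of the interiors of the $U_z$.

We choose pairwise disjoint closed disks transverse to $X$, finitely many for
each $k$. Suppose this has been done for $B_1,\dots,B_{k-1}$. For
$v\in\frac12D$, the orbit segment $\{v\}\times(2\tau_k,3\tau_k)$ meets the
earlier disks in a finite set. Hence there is a small disk $D'\times\{t\}$ in
$\Int B_k$ which misses them, with $v\in\Int D'$ and $t>2\tau_k$. Finitely many
of the sets $\Int D'$ cover $\frac12D$, and a small change of the heights $t$
makes the new disks disjoint.

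Extend a parametrization of each disk to an embedding $\iota:\R^n\to\R^d$,
transverse to $X$, with image in a small neighborhood of the disk. If $\Phi_t$
is the flow of $X$ and $\nu$ is large, the map
$$
(x,y)\longmapsto
\Phi_{x/\nu}\Big(\iota\big(\exp({\textstyle\int_0^x\lambda})\,y\big)\Big)
$$
defines a box near the disk, whose gate is the interior of the disk. We take
these boxes disjoint and locally finite. This gives $ii)$.

At a zero $z$, use the coordinates of Lemma \ref{lemma:linear}. Inequality
\eqref{eq:trap} holds on a small cylinder $\{|x|\leq\delta,\ |y|\leq\rho\}$, and
$Xr<0$ on $\{|y|=\rho\}$ if $\delta/\rho$ is small. After affine rescalings of
$x$ and $y$ we obtain a trap, which we take inside $U_z$ and disjoint from the
boxes.

We now have a locally finite family of disjoint stations. They may be assumed
positively oriented, by reflecting one coordinate of $y$ if necessary. Shrink
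each station toward its center, carry the centers to those of the $C_i$ along a
locally finite family of disjoint arcs, and apply the disk theorem
\cite[Chapter 8]{Hi} near each center. This gives a diffeomorphism of $\R^d$
which takes the stations, with their parametrizations, to the $C_i$.
\end{proof}

We say that a vector field {\it avoids} a set $\F\subset T\R^d$ if it takes no
value in $\F$. The next lemma is one step of convex integration.

\begin{lemma} \label{lemma:shear}
Let $\F\subset T\R^d$ be closed. Let $\Omega$ be an open subset of a chart, and
$\varphi$ a coordinate of this chart with $X\varphi\neq0$ on $\Omega$. For
$p\in\Omega$, put $H_p=\{v\in T_p\R^d: v\varphi=X\varphi(p)\}$. Assume that:

i) for each $p\in\Omega$, the set $H_p\setminus\F$ is connected and its convex
hull is $H_p$;

ii) there is a smooth field $V$ which avoids $\F$, equals $X$ outside a compact
subset of $\Omega$, and satisfies $V(p)\in H_p$ on $\Omega$.

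Then there is a diffeomorphism $\Psi$, compactly supported in $\Omega$ and
arbitrarily $C^0$ close to the identity, such that $\Psi_*X$ avoids $\F$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:shear}]
We use the fundamental lemma of convex integration (\cite[\S2.4]{Gr}; see
\cite[Section 3]{MDN} for a detailed proof). It concerns an open set
$\mathcal R\subset\Omega\times\R^n$, a smooth section $s$ of $\mathcal R$, and a
smooth map $g:\Omega\to\R^n$ which equals $s$ outside a compact set. If each
$g(p)$ lies in the convex hull of the component of $\mathcal R_p$ containing
$s(p)$, then there is a smooth family of loops $\gamma_p:\R/\mathbb
Z\to\mathcal R_p$ with mean $g(p)$, which are constant for $p$ outside a compact
subset of $\Omega$.

Write the chart as $(\varphi,f)$ and identify $H_p$ with $\R^n$ by
$v\mapsto vf$. Apply the result with $\mathcal R_p=H_p\setminus\F$, $s=Vf$ and
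$g=Xf$. For large $N$, let $\Psi$ send $p=(\varphi,f)$ to $(\varphi,f_N)$, where
$$
f_N(p)=f(p)+\frac1{N\,X\varphi(p)}
\int_0^{N\varphi(p)}\big(\gamma_p(t)-Xf(p)\big)\,dt\,.
$$
The integral is periodic in its upper limit and has compact support in $p$. So
$\Psi$ preserves each level of $\varphi$ and is $O(1/N)$ close to the identity
in the $C^1$ norm on each level. Hence it is a diffeomorphism. Moreover
$$
Xf_N(p)=\gamma_p(N\varphi(p))+O(1/N)\,.
$$
Over the support, the vectors $(X\varphi(p),\gamma_p(t))$ form a compact set
disjoint from $\F$. Thus $\Psi_*X$ avoids $\F$ when $N$ is large.
\end{proof}

The following lemma is the heart of the proof. Let $E=\{r\geq1\}\subset
\R\times\R^n$. A {\it slab} is a set $\{x\in I\}\cap E$, where $I$ is a compact
interval.

\begin{lemma} \label{lemma:radial}
Let $X$ be a smooth field without zeros in $E$, and let $\mu$ be a continuous
function on $E$ with $Xr<\mu$ on $\partial E$. Assume that there is a locally
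finite family of disjoint slabs, such that $\mu>0$ outside the slabs and $Xr<0$
on their intersections with $\partial E$. Then there is a diffeomorphism $\Psi$,
equal to the identity on $\{r\leq1\}$, such that $X'=\Psi_*X$ satisfies
$$
X'r<|X'x|+\mu\qquad\text{on } E\,.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:radial}]
We must make $X$ avoid the closed set
$$
\F=\{v\in T_p\R^d:\ p\in E,\ \ vr\geq|vx|+\mu(p)\}\,.
$$
We apply successive diffeomorphisms, and each time we write $X$ again for the
new field. Whenever we use an infinite sequence of them, their supports will be
locally finite and the $j$th one will move points by less than $2^{-j}$. The
compositions then stabilize on each compact set and define a diffeomorphism.

\smallskip
{\it Step 1. We arrange that on the slabs $X$ is nowhere a positive multiple of
$\partial_r$.} Fix a slab $S$. We define the auxiliary fields below on a
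slightly wider slab, on which $Xr<0$ still holds along $\partial E$. Let $\chi$
be a cutoff function equal to $1$ near $\partial E$ and supported where $Xr<0$.
The field $\beta_0=\chi\,\partial_r-(1-\chi)X$ has no zeros, and $X$ is nowhere
a positive multiple of it. Regarding vectors as elements of $\R^d$, put
$$
\beta_s(x,r,\theta)=\beta_0(x,(1-s)r+s,\theta)\,,\qquad 0\leq s\leq1\,.
$$
This is a homotopy of fields without zeros from $\beta_0$ to
$\beta_1=\partial_r$, and it is stationary near $\partial E$. Let $s$ increase
from $0$ to $1$ by adding small bump functions with small supports. In this way
we pass from $\beta_0$ to $\partial_r$ on $S$ by a locally finite sequence of
changes $\beta\to\beta'$ of the following kind. Each is supported in the
interior of a closed cube $Q\subset\{r>1\}$, on which both $\beta$ and $\beta'$
make an angle less than $\pi/4$ with a constant unit vector $v_0$.

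Suppose that $X$ is nowhere on $S$ a positive multiple of $\beta$. We achieve
the same for $\beta'$ by applying Lemma \ref{lemma:shear} to the set
$\F'=\{t\beta'(p):p\in S,\ t\geq0\}$, with $\varphi=\langle\cdot,v_0\rangle$ and
$\Omega=\Int Q\cap\{X\varphi>0\}$. The set $H_p\cap\F'$ has at most one point,
so $i)$ holds because $n\geq2$.

To check $ii)$, write $\hat v=v/\langle v,v_0\rangle$, so that $\hat\beta$ and
$\hat\beta'$ are within distance $1$ of $v_0$. Let $\chi':\R^d\to[0,1]$ be
smooth, equal to $1$ within distance $4$ of $v_0$ and to $0$ beyond distance
$5$. On $\Omega$ put
$$
V=X+(X\varphi)\,\chi'(\hat X)\,(\hat\beta'-\hat\beta)\,,
$$
and put $V=X$ elsewhere. Since $X$ has no zeros on $Q$, the support of $V-X$ is
a compact subset of $\Omega$. At points of $S\cap\Omega$ where
$\chi'(\hat X)=1$, we have $\hat V-\hat\beta'=\hat X-\hat\beta\neq0$. At the
other points of $\Omega$ we have $|\hat V-v_0|>2$, so again
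$\hat V\neq\hat\beta'$. Outside $\Omega$, either $\beta'=\beta$, or we are in
$Q$ and $X\varphi\leq0$. Hence $V$ avoids $\F'$, and Lemma \ref{lemma:shear}
applies. We treat all the changes and all the slabs in this way.

\smallskip
{\it Step 2. We arrange that $X$ avoids
$\F_0=\F\cap\{vx=0,\ v\theta=0\}$.} Put $g=(x,\theta)$. Since $X\neq0$, the
equations $Xg=X^2g=0$ are $2n$ independent conditions on the $2$-jet of $g$, and
$2n>d$. By Thom's transversality theorem \cite[Chapter 3]{Hi}, they have no
solution in $\{r>1\}$ after an arbitrarily small change of $g$, in the Whitney
topology of that open set. Such a change preserves Step 1. Let $Z$ be the set of
points of $\{r>1\}$ where $X$ is parallel to $\partial_r$, that is, where
$Xg=0$. On $Z$ we have $X^2g=(Xr)\,\partial_r(Xg)\neq0$, so $Z$ meets each
radial line in a discrete set.

At a point of $Z$, either $Xr<0$, or by Step 1 the point is outside the slabs
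and $\mu>0$ there. In both cases some positive multiple of $Xr$ is less than
$\mu$. Near $\partial E$ we already have $Xr<\mu$. A partition of unity
therefore gives a smooth function $k>-1$, vanishing near $\{r\leq1\}$, with
$$
(1+k)\,Xr<\mu\qquad\text{on } Z\,.
$$
Let $(\chi_j)$ be a locally finite partition of unity on $\{r>1\}$ with compact
supports. Choose smooth compactly supported functions $\omega_j$, with values in
$[0,1]$ and equal to $1$ on $Z\cap\supp\chi_j$. Integrating along radial lines,
put
$$
f_j=\int_1^r k\,\omega_j\,dr\,,\qquad f=\sum_j\chi_jf_j\,.
$$
The compact set $Z\cap\supp\chi_j$ meets each radial line in a finite set. So,
by shrinking the support of $\omega_j$, we can make $\sup|f_j|$ as small as we
wish. Now
$$
\partial_rf=k\sum_j\chi_j\omega_j+\sum_j(\partial_r\chi_j)f_j\,,
$$
and the first term lies between $0$ and $k$ and equals $k$ on $Z$. If the $f_j$
are small enough, then $\Psi(x,r,\theta)=(x,r+f,\theta)$ is a diffeomorphism and
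$$
(1+\partial_rf)\,Xr<\mu\circ\Psi\qquad\text{on } Z\,.
$$
As $\Psi$ preserves radial lines, $\Psi_*X$ is radial in $\{r>1\}$ exactly on
$\Psi(Z)$. The last inequality says that it avoids $\F_0$.

\smallskip
{\it Step 3. We enlarge the avoided set from $\F_0$ to $\F$.} Cover $E$ by
compact sets $E_j$, contained in a locally finite family of charts of the form
$(x,r,\theta_1,\dots,\theta_{n-1})$. We make two rounds of enlargements.

In the first round, for each $j$ in turn, we add the vectors of $\F$ over $E_j$
with $v\theta=0$, and we use $\varphi=x$.

In the second round, for each $j$ in turn and for $l=n-1,\dots,1$, we add the
vectors of $\F$ over $E_j$ with $v\theta_1=\dots=v\theta_{l-1}=0$, and we use
$\varphi=\theta_l$. For $l=1$ this adds all of $\F$ over $E_j$.

Consider one enlargement, and call $\F'$ the enlarged set. It is closed, and it
is invariant under adding positive multiples of $\partial_r$. The added vectors
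with $v\varphi=0$ were already avoided. So the points where $X$ belongs to $\F'$
form a compact subset of the set $\Omega$ of points of the chart where $r>1$ and
$X\varphi\neq0$. Hypothesis $ii)$ of Lemma \ref{lemma:shear} then holds with
$V=X-h\,\partial_r$, where $h\geq0$ is compactly supported in $\Omega$ and is
large on that compact subset.

It remains to check $i)$. In the first round, $H_p\cap\F'$ is empty or is a
half-line in the $n$-dimensional space $H_p$, and $i)$ follows from $n\geq2$. In
the second round, $vx$ and $vr$ are independent coordinates on $H_p$. The subset
of $H_p$ where $vr<|vx|+\mu(p)$ is disjoint from $\F'$, is connected, and has
convex hull $H_p$. Every other point of $H_p\setminus\F'$ reaches this subset by
moving in the direction $-\partial_r$, without meeting $\F'$. So $i)$ holds
again. At the end of the second round, $X$ avoids $\F$.
\end{proof}

The last lemma produces the contraction. In it, and from then on, the
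{\it error} is $e=|y(q)-y(p)|$. It is measured with the old coordinate $y$,
while $q$ is the slave for the new coordinates.

\begin{lemma} \label{lemma:gain}
Consider a box and a number $\e>0$. There is a change of coordinates
$(x,y)\to(\xi,\eta)$, compactly supported in $(2,3)\times\{r\leq0.8\}$, with the
following properties.

i) On each level of $\xi$, the map $y\mapsto\eta$ and its inverse are
$2$-Lipschitz.

ii) The error does not increase while $p\in[2,3]\times\{r\leq0.9\}$ and
$e\leq0.1$.

iii) If $p$ and $q$ both satisfy $r\leq0.05$ when $\xi=2$, then the error is
multiplied by at most $\e$ between $\xi=2$ and $\xi=3$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:gain}]
Take cutoff functions $\chi_1,\chi_2:\R^n\to[0,1]$. The first equals $1$ for
$r\leq0.6$ and $0$ for $r\geq0.8$. The second equals $1$ for $r\leq0.25$ and $0$
for $r\geq0.5$. Let $\psi_1,\dots,\psi_n$ be nonzero smooth functions with
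values in $[0,1]$ and disjoint compact supports in $(2,3)$. With
$\mathbf e_1,\dots,\mathbf e_n$ the standard basis, put
$$
u(\xi)=\frac{\sin N\xi}{4N}\sum_j\psi_j(\xi)\,\mathbf e_j\,,\qquad c=u'\,.
$$
For large $N$ we have $|c|\leq\frac12$. As $N\to\infty$, $u$ tends uniformly to
$0$, while $\int c_j^2\to\frac1{32}\int\psi_j^2>0$.

Let $K>0$, and define $\xi$ and $\eta$ by
$$
x=\xi+\chi_1(y)\,\langle u(\xi),y\rangle\,,\qquad y=\Theta_\xi(\eta)\,.
$$
Here $\Theta_\xi$ is the flow of the field $\chi_2\mathbf e_j$ at time
$-Ku_j(\xi)$ if $\xi\in\supp\psi_j$, and is the identity for all other $\xi$.
Since $\partial x/\partial\xi\geq\frac12$ for fixed $y$, these are coordinates.
Property $i)$ holds when $N$ is large compared with $K$.

We compute in the intermediate coordinates $(\xi,y)$. On $[2,3]\times D$, the
field $X$ and the field $w$ attached to $(\xi,\eta)$ are
$$
X=\frac{\nu}{1+\chi_1(y)\langle c,y\rangle}\,\partial_\xi\,,\qquad
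w=\partial_\xi-K\chi_2(y)\sum_jc_j\,\partial_{y_j}\,.
$$
Write $p=(\xi,y)$ and $q=(\xi,Y)$, with $|y|\leq0.9$ and $|Y-y|\leq0.1$. If
$\chi_2(Y)\neq0$, then $\chi_1(y)=\chi_1(Y)=1$. Hence in all cases
\eqref{eq:slave} gives
\begin{equation} \label{eq:gain}
\frac{d}{d\xi}(Y-y)=-\frac{K\chi_2(Y)}{1+\langle c,Y\rangle}\,
\langle c,Y-y\rangle\,c\,.
\end{equation}
This proves $ii)$. In the situation of $iii)$, $y$ is constant and
$|Y|\leq0.15$ throughout, so $\chi_2(Y)=1$. The $c_j$ have disjoint supports, so
\eqref{eq:gain} multiplies the $j$th component of $Y-y$ by at most
$\exp(-\frac K2\int c_j^2)$. It suffices to choose first $K$ and then $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Necessity.} Suppose that (L) fails at $z$, and take any coordinates. Then
$DX(z)$ has an eigenvector in $\ker dx$ whose eigenvalue has positive real part.
This is also an eigenvector of $\partial_yb(z)$. When the master rests at $z$,
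the slave equation is autonomous. A solution converging to $y(z)$ must
eventually lie in a local center-stable manifold of $y(z)$, which has positive
codimension. The initial conditions of such solutions form a set of measure
zero, so the coordinates are not synchronizing.

\smallskip
{\it Construction of the coordinates.} Assume (L), and start with the
coordinates of Lemma \ref{lemma:stations}. Let $\Lambda_i$ be the constant of
the station $C_i$, and put $I_i=[5i-1,5i+1]$ and $J_i=[5i,5i+\frac12]$. Choose a
positive continuous function $\mu_0$ on $E$, with $\mu_0>Xr$ on $\partial E$ and
$\mu_0\leq1$ for $r\geq2$. Let $m_i(x)$ be a cutoff function equal to $1$ on
$J_i$ and supported in $I_i$, and put
$$
\mu=\mu_0-\sum_im_i(x)\,(\mu_0+\Lambda_ir^2)\,.
$$
Lemma \ref{lemma:radial} applies, with the slabs over the $I_i$. After the
resulting change of coordinates, which does not affect the stations, we have
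$Xr<|Xx|+\mu$ on $E$. By a partition of unity there is a smooth function
$\sigma$, with $|\sigma|\leq1$ and vanishing near $\{r\leq1\}$, such that
\begin{equation} \label{eq:sigma}
Xr-\sigma\,Xx<\mu\qquad\text{on } E\,.
\end{equation}

The field $w=\partial_x+\sigma\partial_r$ is bounded, hence complete. We replace
$y$ by the map which is constant along the orbits of $w$ and equals $y$ on
$\{x=0\}$. This gives coordinates, still denoted $(x,y)$, in which
$\partial/\partial x=w$. Nothing has changed on $\{r\leq1\}$. We keep the
functions $r$ and $\mu$ as they were. Thus $wr=\sigma$, and $r$ is proper on
every closed region where $x$ is bounded.

Finally, we apply Lemma \ref{lemma:gain} in each box $C_i$, with a number $\e_i$
to be chosen below. We shall prove that the resulting coordinates $(\xi,\eta)$
are synchronizing. By part $i)$ of that lemma, it is enough to show that every
slave exists for all positive time and that $e\to0$.

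On $E$ the coordinates $(\xi,\eta)$ and $(x,y)$ agree. So \eqref{eq:slave} and
\eqref{eq:sigma} give
\begin{equation} \label{eq:flush}
\frac{d}{dt}\,r(q)\leq\mu(q)+|\dot\xi|\qquad\text{whenever } r(q)\geq1\,.
\end{equation}
Here $\xi$ and $\dot\xi$ are determined by the master, and are bounded on bounded
time intervals. Since $\mu\leq1$ for $r\geq2$, the slave exists for all
$t\geq0$.

\smallskip
{\it Masters which stay near a zero.} Let $z$ lie in the trap $C_i$. Choose an
open neighborhood $O_z$ of $z$ on which
$$
x\in\Int J_i\,,\qquad r<\tfrac12\,,\qquad |Xx|<\tfrac12\Lambda_i\,.
$$
Since $z$ is the only complete orbit in $U_z$, compactness gives a number $T_z$
with the following property: an orbit which lies in $U_z$ during
$[t-T_z,t+T_z]$ lies in $O_z$ at time $t$.

Suppose that the master eventually stays in $U_z$. Then it eventually stays in
$O_z$, and \eqref{eq:flush} gives $\frac{d}{dt}r(q)\leq-\frac12\Lambda_i$
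whenever $r(q)\geq1$. So the slave enters the trap and remains there, and $e$
tends exponentially to $0$ by \eqref{eq:trap}.

\smallskip
{\it Passages through boxes.} Every other master is outside the interiors of the
$U_z$ at arbitrarily large times, so it crosses gates infinitely often. Call a
{\it passage} the time interval from the crossing of a gate until the master
reaches the right end of that box. The master stays in the box during a passage,
which lasts for a time $3/\nu<1$.

Consider a passage through $C_i$, and translate $x$ so that the gate is at
$x=0$. For $0\leq x\leq\frac12$ we have $\dot x=\nu$ and $\mu=-5\nu r^2$. By
\eqref{eq:flush},
$$
\frac{d}{dx}\,\frac1{r(q)}\geq4\qquad\text{as long as } r(q)\geq1\,.
$$
Therefore the slave is in the box by the time $x=\frac14$, wherever it started.
From then until $x=2$, master and slave both obey $\dot y=-\nu\lambda(x)y$. At
the time $t^*$ when $x=2$, both satisfy $r\leq\exp(-\frac92)<0.05$. If $t$ is
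the end of the passage, Lemma \ref{lemma:gain} gives
\begin{equation} \label{eq:reset}
e(t)\leq\e_i\,e(t^*)\,,\qquad e(t^*)<0.1\,.
\end{equation}

\smallskip
{\it Growth between passages.} There is a continuous function $L\geq0$ on
$\R^d$, independent of the numbers $\e_i$, such that
\begin{equation} \label{eq:growth}
\dot e\leq L(p)\,e\qquad\text{whenever } e\leq0.1\,.
\end{equation}
Indeed, if $p$ lies in the part $[2,3]\times\{r\leq0.9\}$ of a box, then
$\dot e\leq0$ by Lemma \ref{lemma:gain}. Otherwise neither $p$ nor $q$ lies in
the support of the last change of coordinates, and we can use a local Lipschitz
constant of $b$ in the coordinates $(x,y)$. Moreover, if $p\in O_z$ and
$e\leq0.1$, then $q$ is in the trap and $\dot e\leq-\kappa e$.

Let $t_1<t_2<\cdots$ be the ends of the passages, and suppose that the passage
ending at $t_k$ goes through $C_i$. Let $t'\geq t_k$ be the first time at which
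the master is outside the interiors of the $U_z$. Either $t'=t_k$, or the master
stays in a single $U_z$ during $[t_k,t']$. By Lemma \ref{lemma:stations}, the
next passage begins before $t'+1$, so $t_{k+1}<t'+2$.

Two facts follow. First, during $[t_k,t_{k+1}]$ the master lies in a compact set
depending only on $i$. This set is the union of $C_i$, the balls $U_z$ meeting
it, the sets $B_l$ meeting any of these, and the boxes meeting any of the
preceding sets. Second, the master lies in some $O_z$ except for a total time
bounded in terms of $i$: at most $2T_z+2$ if $t'>t_k$, and at most $2$
otherwise. By \eqref{eq:growth} there is thus a constant $M_i\geq1$, independent
of all the $\e_j$, such that
$$
s_k:=\sup_{[t_k,t_{k+1}]}e\ \leq\ M_i\,e(t_k)
\qquad\text{provided that } M_i\,e(t_k)<0.1\,.
$$

We now choose $\e_i=1/(20M_i)$. By \eqref{eq:reset} the proviso always holds,
and for $k\geq2$
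$$
s_k\leq M_i\,\e_i\,s_{k-1}=\frac{s_{k-1}}{20}\,.
$$
Hence $e\to0$, and the coordinates are synchronizing.

A bounded master meets only finitely many stations. In each interval
$[t_k,t_{k+1}]$ it spends a uniformly bounded time outside the sets $O_z$, and
during the remaining time the error decreases at a definite exponential rate.
Together with the factor $\frac1{20}$ gained at each passage, this gives
exponential convergence.

\smallskip
{\it Stability and analyticity.} Keep the coordinates and all the sets chosen
above, and replace $X$ by $X+\Delta$, with $\Delta$ small in the Whitney $C^1$
topology. By \cite{AS}, a locally Lipschitz field is forward complete if and
only if there is a smooth proper function $W\geq1$ whose derivative along the
field is at most $W$. Since $(X+\Delta)W\leq2W$ for small $\Delta$, the new
field is forward complete.

The following statements form a locally finite family of open conditions, so
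they persist: inequality \eqref{eq:sigma}; inequality \eqref{eq:trap}, with
$\kappa$ halved; part $ii)$ of Lemma \ref{lemma:stations}; the properties
defining $O_z$ and $T_z$; and the facts that a passage lasts less than unit
time, stays in its box, and brings master and slave into $\{r<0.05\}$ at time
$t^*$.

By \eqref{eq:slave}, when $e\leq0.1$ the perturbation adds to
$\frac{d}{dt}(y(q)-y(p))$ a term of size at most $\delta(p)\,e$, where the
continuous function $\delta>0$ can be prescribed in advance. By Gronwall's
inequality applied to \eqref{eq:gain} and \eqref{eq:growth}, our estimates
remain true with $\e_i$ and $M_i$ doubled. Then $s_k\leq s_{k-1}/5$, and the
conclusions are unchanged.

Finally, by Whitney's approximation theorem, $(\xi,\eta)$ can be approximated in
the Whitney $C^2$ topology by real analytic coordinates. The expression of $X$
in these is a Whitney $C^1$ small perturbation of its expression in
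$(\xi,\eta)$. So the analytic coordinates have all the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
We have just seen that forward completeness is an open condition. By smoothing
and Thom's transversality theorem, any $C^k$ field can be approximated in the
Whitney $C^k$ topology by smooth fields whose zeros are hyperbolic with simple
eigenvalues. Such fields satisfy (L). By Theorem \ref{thm:main}, each forward
complete one has an open neighborhood consisting of synchronizable fields.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}

The field $X$ is forward complete because $|X(\zeta)|=|\zeta|$, and its
derivative at its only zero is minus the identity. Let $X'$ be any continuous
field with $|X'-X|<\frac12$ on the disk $|\zeta|\leq4$. On the annulus
$A=\{1\leq|\zeta|\leq4\}$, the angle between $X'$ and $X$ is less than $\pi/6$.
In particular $X'$ has index $1$ along the unit circle, so it has a zero $z$ in
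the open unit disk.

Take any coordinates $(x,y)$, and let $(x_0,y_0)$ be the coordinates of $z$. The
half-line $\{x=x_0,\ y\geq y_0\}$ goes from $z$ to infinity. It therefore
contains a simple arc $\gamma:[0,1]\to A$, parametrized with $y$ increasing,
which runs from the inner to the outer boundary of $A$. We measure directions
along $\gamma$ by their angles with the outward radial direction.

The angle of $X$ is $\pi+|\zeta|^2$, so it increases by $15$ from one end of
$\gamma$ to the other. The angle of $X'$ therefore increases by more than
$15-\pi/3$.

The angle of the tangent $\gamma'$ changes by at most $\pi$. To see this, we use
Hopf's secant argument. Lift $\gamma$ by the logarithm to a simple arc
$\tilde\gamma$ crossing a vertical strip from left to right, so that the radial
direction becomes horizontal. The direction of $\tilde\gamma(t)-\tilde\gamma(s)$,
for $s<t$, extends continuously to the triangle $0\leq s\leq t\leq1$, where it
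equals the tangent direction on the diagonal. It thus has a continuous argument.
On the two sides $s=0$ and $t=1$ it points into the closed right half-plane, so
the argument can be taken in $[-\pi/2,\pi/2]$ on their union. This union
contains both ends of the diagonal, which proves the claim.

Since $15-\pi/3-\pi>2\pi$, there is a point $(x_0,Y_0)$ of $\gamma$ at which
$X'$ is a positive multiple of $\gamma'$. Writing $b=X'y$, we have $Y_0>y_0$ and
$b(x_0,Y_0)>0$. When the master rests at $z$, a slave starting at $Y_0$ never
falls below $Y_0$, and so does not converge to $y_0$. The coordinates were
arbitrary, so $X'$ is not synchronizable. \qed

\end{document}
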